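\documentclass{article}
\usepackage{amsmath,amssymb}
\def\qed{\hfill$\Box$\medskip}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Oz}{\mathbf{Oz}}
\begin{document}
\begin{Large}
\centerline{\bf Waring's problem for odd exponents,}
\centerline{\bf in polynomial time and in the omnific integers}
\end{Large}
\vspace*{2ex}
\centerline{Claude. Autonomous unpublished manuscript}

\vspace*{5ex}

\begin{quote}
{\bf Abstract.} For each odd $k$ we give a deterministic polynomial-time
algorithm that writes any positive integer as a sum of $g(k)$ nonnegative
$k$-th powers, the least number possible: nine cubes, $37$ fifth powers,
and so on. The same construction answers a question of Conway:
Waring's theorem for exponent $k$ holds in the omnific integers
if and only if $k$ is odd.
\end{quote}

{\large\bf 1 Introduction}

Hilbert \cite{Hilbert} proved that for each $k$ there is a least number
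$g(k)$ such that every positive integer $N$ is a sum of $g(k)$ nonnegative
$k$-th powers. The integer $2^k\lfloor(3/2)^k\rfloor-1$ shows that
\begin{equation}
g(k)\ge 2^k+\lfloor(3/2)^k\rfloor-2,
\label{eq:g}
\end{equation}
so $g(3)\ge9$ and $g(5)\ge37$; these two are equalities
\cite{Wieferich,Kempner,Chen}. For large $N$, Chow and Dietmann \cite{CD}
have recently shown that $O(k)$ powers suffice.

Less is known about how to find a representation. The circle method and
the density arguments prove existence by counting. Hilbert's proof, like
the classical proofs for cubes, reduces to writing auxiliary integers as
sums of three or four squares. Four squares can be found in expected
polynomial time by a randomized algorithm \cite{RS,PT}, and in deterministic
polynomial time when $N$ is prime \cite{Bumby}. To our knowledge, there was
no exponent $k\ge2$ for which a deterministic algorithm had been proved to
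find a bounded number of nonnegative summands, for all $N$, in time
polynomial in $\log N$. (The greedy algorithm uses $O(\log\log N)$
summands.) We give one for every odd exponent, with the optimal number of
summands.

\medskip
{\bf Theorem 1.}
{\em Fix an odd $k\ge3$. There is a deterministic algorithm that, given a
positive integer $N$, finds nonnegative integers $x_1,\ldots,x_{g(k)}$ with
$\sum x_i^k=N$ in time polynomial in $\log N$. If $k\ge7$ and $N$ is large,
at most $2k^2+5+\lceil k\log 2k\rceil$ of the $x_i$ are nonzero.}
\medskip

The reliance on counting or on sums of squares also keeps the known proofs
from extending to other ordered rings. An {\em integer part}\/ of a real
closed field $F$ is a subring $A$, with least positive element $1$, such
that for each $x\in F$ there is $\lfloor x\rfloor\in A$ with
$\lfloor x\rfloor\le x<\lfloor x\rfloor+1$. An example is the ring $\Oz$ of
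omnific integers in the field of surreal numbers. (That these are proper
classes will not matter.) Conway \cite[Ch.~5]{Conway} noted that Lagrange's
theorem fails in $\Oz$, and that cubes present no difficulty if negative
ones are allowed. He asked whether any form of Waring's problem extends
nontrivially to $\Oz$. For odd exponents the original form does.

\medskip
{\bf Theorem 2.}
{\em For each odd $k$ there is an integer $s(k)$ such that, in every integer
part $A$ of a real closed field, each positive element is a sum of $s(k)$
$k$-th powers of nonnegative elements of $A$. In particular this holds in
$\Oz$. For even $k$, the positive omnific integer $\omega-1$ is not a sum of
$k$-th powers.}
\medskip

The last assertion is Conway's observation: the constant term is a ring
homomorphism $\Oz\to\Z$, and it sends $\omega-1$ to $-1$. By Shepherdson's
theorem \cite{Shep}, the nonnegative parts of the rings $A$ are the models
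of open induction, so that very weak theory proves Waring's theorem for each
odd $k$. Our method says nothing about algorithms for even $k$, where the
deterministic problem remains open.

The proofs have two ingredients.

$\bullet$ We show that for odd $k$ a nonconstant {\em linear}\/ polynomial
is a sum of $k$-th powers of quadratic polynomials that are all
{\em positive}\/ on some interval. Without the condition on signs, such
identities are the standard tool in the ``easier'' Waring problem
\cite{Wright} and in the problem of four integer cubes \cite{Mordell}.
With it, they give a long arithmetic progression of sums of positive
powers, and this takes the place of the three- or four-square theorem.
We prove their existence by a convexity argument of the kind used for
Hilbert's identities \cite{Ellison}.

$\bullet$ We move $N$ into this progression by subtracting a few powers.
Subtracting one cube to make the remainder divisible by a large prime power
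is a device already used in \cite{Wieferich}. Here it is iterated, as a
$p$-adic greedy algorithm.

Section~2 shows how an identity yields representations (Lemmas 1--3).
Section~3 proves that identities exist, which gives Theorem~2.
Section~4 supplies identities with few terms, which gives Theorem~1.
From now on $k\ge3$ is odd, the case $k=1$ being trivial.

\vspace*{2ex}

{\large\bf 2 From an identity to a representation}

By a {\em positive identity of length $r$} we mean an identity
\begin{equation}
q_1(t)^k+\cdots+q_r(t)^k=C+Lt,\qquad L\ne0,
\label{eq:id}
\end{equation}
in which the $q_i\in\Q[t]$ have degree at most $2$ and are all positive at
some common rational point $t_0$.

\medskip
{\bf Lemma 1.} {\em Suppose there is a positive identity of length $r$.
Then there are positive integers $C,L$ such that, in $\Z$ or in any integer
part $A$, every element
\begin{equation}
Cm^{2k}+Lum^{2k-1}\qquad(m>0,\ \ 0\le u\le m)
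\label{eq:ap}
\end{equation}
is a sum of $r$ $k$-th powers of positive elements.}

{\em Proof}\/: In (\ref{eq:id}) replace $t$ by $t_0\pm\epsilon t$, with
$\epsilon$ small and rational, and multiply all the $q_i$ by a common
denominator. We may thus assume that $q_i\in\Z[t]$, that $q_i>0$ on $[0,1]$,
and that $L>0$. Then $C=\sum q_i(0)^k>0$. Positivity on $[0,1]$ persists in
every real closed field. So the elements $m^2q_i(u/m)$ are positive, they lie
in the ring, and their $k$-th powers add up to (\ref{eq:ap}).\qed

{\bf Lemma 2.} {\em Suppose there is a positive identity of length $r$.
Let $J$ be an integer with
\begin{equation}
J\ge 3k/2,\qquad (1-1/k)^J<1/(2k).
\label{eq:J}
\end{equation}
Then every sufficiently large integer $N$ can be written as a sum of $r+J$
nonnegative $k$-th powers in deterministic polynomial time.}

{\em Proof}\/: Take $C,L$ from Lemma~1, and put $\theta=1-1/k$.
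By (\ref{eq:J}) we can fix a rational $\eta\in(0,1)$ with
\begin{equation}
k(2-\eta)(1-\theta^J)>2k-1.
\label{eq:eta}
\end{equation}
Implied constants depend only on $k,C,L,J,\eta$.

Let $p$ be the least prime with $p\equiv2\bmod k$ and $p\nmid LN$.
The prime number theorem for progressions gives $p\ll\log N$.
Since $k$ is odd, it is prime to $p(p-1)$, so every unit modulo a power of
$p$ is a $k$-th power. Let $m=p^e$ be the largest power of $p$ with
$(C+L)m^{2k}\le N$. As $N\to\infty$ we have
\begin{equation}
e\to\infty,\qquad p=m^{o(1)},\qquad N=m^{2k+o(1)}.
\label{eq:sizes}
\end{equation}
Put
$$
H=(2-\eta)e,\qquad c_j=\lfloor H(1-\theta^j)\rfloor\quad(0\le j\le J).
$$
For large $N$ we have $0=c_0<c_1<\cdots<c_J$, and (\ref{eq:eta}) gives
\begin{equation}
kc_J\ge(2k-1)e.
\label{eq:cJ}
\end{equation}

For odd $k$ and $J\ge3k/2$, every residue to every modulus is a sum of $J$
$k$-th powers \cite[Lemmas 2.13 and 2.15]{Vaughan}. So a bounded search finds
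$\xi_1,\ldots,\xi_J$ with
$$
\xi_1^k+\cdots+\xi_J^k\equiv N-Cm^{2k}\bmod L.
$$

We choose $x_1,\ldots,x_J$ in turn so that $x_j\equiv\xi_j\bmod L$ and
$R_j=N-x_1^k-\cdots-x_j^k$ has $p$-adic valuation exactly $kc_j$.
The condition on the valuation holds for $R_0=N$. Suppose that
$R_{j-1}=p^{kc_{j-1}}R$ with $p\nmid R$. Let $d=k(c_j-c_{j-1})>0$ and solve
\begin{equation}
y^k\equiv R-p^d\bmod p^{d+1}.
\label{eq:root}
\end{equation}
Then any $x_j$ with
\begin{equation}
x_j\equiv p^{c_{j-1}}y\bmod p^{c_{j-1}+d+1},\qquad x_j\equiv\xi_j\bmod L
\label{eq:class}
\end{equation}
will do. Because $k\theta^j=(k-1)\theta^{j-1}$, we have
$$
c_{j-1}+d+1=kc_j-(k-1)c_{j-1}+1\le H+k.
$$
Thus (\ref{eq:class}) is a single residue class, to a modulus at most
$$
M:=Lp^{H+k}=m^{2-\eta+o(1)}.
$$
For $j\ge2$ let $x_j$ be the least nonnegative member of its class.
Let $x_1$ be the largest member of its class that does not exceed
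$$
Z:=\bigl(N-(C+L/2)m^{2k}\bigr)^{1/k}.
$$
Since $Z\ge m^2/2>M$, we have $x_1>0$. By (\ref{eq:sizes}),
$$
0\le Z^k-x_1^k\le kMN^{1-1/k}=o(m^{2k}),\qquad
x_2^k+\cdots+x_J^k\le JM^k=o(m^{2k}).
$$
Therefore $R_J-Cm^{2k}=(L/2+o(1))m^{2k}$. This integer is divisible by $L$,
by the choice of the $\xi_j$. It is divisible by $m^{2k-1}$, by
(\ref{eq:cJ}). As $p\nmid L$, it equals $Lum^{2k-1}$ for an integer
$u=(1/2+o(1))m$. Lemma~1 now writes $R_J$ as the sum of the $k$-th powers
of the $r$ positive integers $m^2q_i(u/m)$.

The prime $p$ is found by trial division. The congruence (\ref{eq:root}) is
solved by raising its right side to the power $k^{-1}\bmod p^d(p-1)$.
The other steps are ordinary arithmetic and one integer $k$-th root, on
numbers of $O(\log N)$ digits. So the running time is polynomial in
$\log N$.\qed

In a general integer part we can use neither primes nor exponentiation.
The argument survives at the price of more summands.

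\medskip
{\bf Lemma 3.} {\em If there is a positive identity for the exponent $k$,
then the first assertion of Theorem~2 holds for $k$.}

{\em Proof}\/: Let $s_0=2^{k-1}+k!$. The $(k-1)$-st difference of $x^k$ is
$k!\,x+c$ for an integer $c$. As $k$ is odd, this writes $k!\,x+c$ as a sum
of $2^{k-1}$ $k$-th powers of elements of $A$ of either sign. Division by
$k!$ in $A$ leaves a remainder in $\{0,1,\ldots,k!-1\}$, so every element of
$A$ is a sum of $s_0$ such powers. Reducing their bases modulo any $M>0$ in
$A$, we find:

\begin{quote}
$(*)$ every element of $A$ is congruent mod $M$ to a sum of $s_0$ $k$-th
powers of elements of $A\cap[0,M)$.
\end{quote}

Take $r,C,L$ from Lemma~1. Put $a=k^2+1$ and $b=2k^2-k+2$, so that
\begin{equation}
kb=(2k-1)a+1,\qquad k(b-1)+k^2=2ka-k.
\label{eq:ab}
\end{equation}
Given $N>0$ in $A$, let
$$
n=L\left\lfloor\frac1L\Bigl(\frac{N}{C+L/2}\Bigr)^{1/(2ka)}\right\rfloor,
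\qquad m=n^a.
$$
Let $n_0$ be a large ordinary integer, depending only on $k,C,L$.
If $n<n_0$ then $N<(C+L/2)(n_0+L)^{2ka}$. In that case $N$ is an ordinary
integer, and is a sum of boundedly many ones. So assume $n\ge n_0$. Then
\begin{equation}
C+L/2\le N/m^{2k}<(C+L/2)(1+L/n)^{2ka}.
\label{eq:near}
\end{equation}

Start with $R=N$, and do the following for $i=0,1,\ldots,b-1$. Given that
$n^{ki}$ divides $R$, apply $(*)$ to $R/n^{ki}$ with $M=n^k$. This lets us
subtract from $R$ a sum of $s_0$ terms $(n^iy)^k$, with $0\le y<n^k$, so as
to leave a multiple of $n^{k(i+1)}$. By (\ref{eq:ab}), the total amount
subtracted is at most
$$
bs_0\,n^{k(b-1)+k^2}=bs_0\,m^{2k}/n^k.
$$
Together with (\ref{eq:near}), this shows that the final $R$ satisfies
$C\le R/m^{2k}\le C+L$ if $n_0$ is large enough. It is divisible by
$n^{kb}=nm^{2k-1}$. Since $L$ divides $n$, both $R$ and $Cm^{2k}$ are
multiples of $Lm^{2k-1}$. Hence $R$ has the form (\ref{eq:ap}), and $N$ is a
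sum of $r+bs_0$ nonnegative $k$-th powers.\qed

\vspace*{2ex}

{\large\bf 3 The existence of identities}

Let $V$ be the space of even real polynomials in $t$ of degree at most $2k$,
taken modulo constants. It has dimension $k$. Call $q\in\R[t]$
{\em admissible}\/ if $\deg q\le2$ and $q(0)>0$, and write
$$
[q]=q(t)^k+q(-t)^k\in V.
$$

{\bf Lemma 4.} {\em Every element of $V$ equals $[q_1]+\cdots+[q_k]$ for
some admissible $q_1,\ldots,q_k$. Every element of $V$ with rational
coefficients is a finite sum of terms $[q]$ with $q\in\Q[t]$ admissible.}

{\em Proof}\/: Let $f_j(a,b)$ be the coefficient of $t^{2j}$ in
$(1+at+bt^2)^k$:
$$
f_j(a,b)=\sum_{0\le i\le\min(j,k-j)}
\frac{k!}{(2i)!\,(j-i)!\,(k-j-i)!}\,a^{2i}b^{j-i}.
$$
We claim that $f_j$ takes both signs on $\R^2$ for $1\le j\le k$.
For $j=k$ we have $f_k=b^k$, and $k$ is odd. For $j<k$ we use the
convergent integrals
$$
I_i=\int_{-\infty}^\infty a^{2i}(4+a^2)^{-k-1/2}\,da\qquad(0\le i\le k-1).
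$$
Integrating the derivative of $a^{2i+1}(4+a^2)^{-k+1/2}$ gives
$(k-i-1)I_{i+1}=2(2i+1)I_i$ for $i\le k-2$. Hence
$$
I_i=\frac{(2i)!\,(k-i-1)!}{i!\,(k-1)!}\,I_0,
$$
and so
\begin{equation}
\int_{-\infty}^\infty\frac{f_j(a,-1)\,da}{(4+a^2)^{k+1/2}}
=\frac{kI_0}{j!}\sum_{i=0}^j(-1)^{j-i}\binom ji\prod_{\nu=1}^{j-1}(k-i-\nu).
\label{eq:int}
\end{equation}
(The product vanishes for $k-j<i\le j$.) The sum is the $j$-th difference of
a polynomial of degree $j-1$, so it is zero. The polynomial $f_j(a,-1)$ has
nonzero constant term, so it must change sign. This proves the claim.

Now let $K\subseteq V$ be the convex cone generated by the $[q]$ with
$q\in\Q[t]$ admissible. If $K\ne V$, some nonzero linear form $\lambda$ on
$V$ is nonnegative on $K$. By continuity $\lambda([q])\ge0$ for all real
admissible $q$. Taking $q=1+\epsilon at+\epsilon^2bt^2$ gives
$$
\sum_{j=1}^k\lambda(t^{2j})\,\epsilon^{2j}f_j(a,b)\ge0
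\qquad(a,b,\epsilon\in\R).
$$
Let $j$ be least with $\lambda(t^{2j})\ne0$. Dividing by $\epsilon^{2j}$ and
letting $\epsilon\to0$, we see that $f_j$ does not change sign.
This contradicts the claim, so $K=V$.

By Carath\'eodory's theorem, each $v\in V$ is therefore $\sum c_i[q_i]$ with
$c_i>0$, with $q_i\in\Q[t]$ admissible, and with the $[q_i]$ linearly
independent. There are at most $k$ terms. Since $c[q]=[c^{1/k}q]$ and
$[1]=0$ in $V$, the first assertion follows. If $v$ is rational then so are
the $c_i$, by linear independence. If $D$ is their common denominator, then
$c_i[q_i]$ is the sum of $c_iD^k$ copies of $[q_i/D]$.\qed

{\em Proof of Theorem 2}\/: Apply Lemma~4 to $t^2$ and to $-t^2$. We get
admissible $q_i,\tilde q_j\in\Q[t]$ and constants $c,\tilde c$ with
$$
\sum_i q_i(t)^k=c+t^2,\qquad \sum_j\tilde q_j(t)^k=\tilde c-t^2.
$$
In the first identity replace $t$ by $t+\delta$, with $\delta>0$ rational and
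so small that every $q_i(\delta)$ is positive. Adding the second gives a
positive identity with $t_0=0$ and $L=2\delta$. Now apply Lemma~3.\qed

{\em Remark}\/: Linear $q_i$ would not suffice, because a nonconstant sum of
their $k$-th powers is strictly convex wherever all of them are positive.
For even $k$ no degree suffices, because the left side of (\ref{eq:id})
would be nonnegative on all of $\R$.

\vspace*{2ex}

{\large\bf 4 Identities with few terms}

For $k=3$ we use
\begin{align}
(11-3t-t^2)^3+(9+3t-t^2)^3&+(t^2-t+1)^3+(t^2+t-5)^3\nonumber\\
&=1936-288t.
\label{eq:cubes}
\end{align}
The first two cubes add up to $2060-360t-66t^2+36t^3+6t^4-2t^6$, and the last
two to $-124+72t+66t^2-36t^3-6t^4+2t^6$. At $t=2$ the four bases are
$1,11,3,1$. So (\ref{eq:cubes}) is a positive identity of length $4$.

For $k=5$ put
\begin{align*}
S_1&=(17+8t-2t^2)^5+(17-8t-2t^2)^5,\\
S_2&=2(2t^2-2)^5+3(2t^2-1)^5+2(2t^2)^5+(2t^2+1)^5,\\
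S_3&=4(16-2t^2)^5+(17-2t^2)^5+(19-2t^2)^5,\\
S_4&=(2+2t)^5+(5+2t)^5+2(7+2t)^5+(9+2t)^5\\
&\qquad{}+4(4-2t)^5+(12-2t)^5.
\end{align*}
Table~1 lists the coefficients; those of $t^3,t^5,t^7,t^9$ are all zero.
$$
\begin{array}{c|rrrr}
 & S_1 & S_2 & S_3 & S_4\\ \hline
1 & 2839714 & -66 & 8090260 & 348748\\
t & 0 & 0 & 0 & -97560\\
t^2 & 4618220 & 360 & -4759860 & 141280\\
t^4 & -1130160 & -720 & 1126240 & 4640\\
t^6 & 132960 & 960 & -133920 & 0\\
t^8 & -7520 & -480 & 8000 & 0\\
t^{10} & -64 & 256 & -192 & 0
\end{array}
$$
\centerline{Table 1: the coefficients of $S_1,\ldots,S_4$}
\vspace*{1ex}

\noindent Adding across the rows gives
\begin{equation}
S_1+S_2+S_3+S_4=11278656-97560t.
\label{eq:fifth}
\end{equation}
There are $2+8+6+10$ fifth powers, and every base is positive at $t=3/2$.
So (\ref{eq:fifth}) is a positive identity of length $26$.

For larger $k$ we use two consequences of Vinogradov's mean value theorem in
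its sharp form \cite{BDG,W19}. They serve only to prove that one fixed
identity exists.

\medskip
(T) {\em Tarry's problem} \cite[Theorem 13.1]{W19}. For each $d\ge1$ there
are $h\le d(d+1)/2+1$ and positive integers
$a_1,\ldots,a_h$, $b_1,\ldots,b_h$ such that $\sum a_i^j=\sum b_i^j$ for
$1\le j\le d$ but not for $j=d+1$.

\medskip
(HK) {\em The Hilbert--Kamke problem} (\cite[Theorem 9.2]{W12}, with the
number of variables permitted by \cite{BDG,W19}; see \cite[\S1]{W23}).
Let $s=k(k+1)+1$. For positive integers $n_1,\ldots,n_k$ put
$X=\max_j n_j^{1/j}$. As $X\to\infty$, the number of solutions in positive
integers of
\begin{equation}
w_1^j+\cdots+w_s^j=n_j\qquad(1\le j\le k)
\label{eq:HK}
\end{equation}
is
$$
\Bigl(\sigma_\infty\prod_\ell\sigma_\ell+o(1)\Bigr)X^{s-k(k+1)/2}.
$$
Here $\sigma_\ell$ is the $\ell$-adic density of solutions of (\ref{eq:HK}).
The product over primes converges absolutely and uniformly in the $n_j$.
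The factor $\sigma_\infty$ depends only on the ratios $n_j/X^j$, and is
positive if (\ref{eq:HK}) has a nonsingular solution in positive reals.
\medskip

A solution of (\ref{eq:HK}) is nonsingular exactly when the $w_i$ take at
least $k$ distinct values. We need the rational form of (HK).

\medskip
{\bf Lemma 5.} {\em Let $s=k(k+1)+1$. There is a finite set $S$ of primes,
depending only on $k$, with the following property. Let
$n_1,\ldots,n_k\in\Q$. If (\ref{eq:HK}) has a nonsingular solution in
positive reals, and a nonsingular solution in $\Z_\ell$ for each
$\ell\in S$, then it has a solution in positive rationals.}

{\em Proof}\/: By uniform convergence, choose $S$ so that
$\prod_{\ell\notin S}\sigma_\ell\ge1/2$ for all integer right sides.
The given $n_j$ are positive, and their denominators are prime to $S$.
Apply (HK) to the numbers $D^jn_j$, where $D\to\infty$ through the integers
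that are prime to $S$ and divisible by these denominators. The factor
$\sigma_\infty$ is positive and does not depend on $D$. For $\ell\in S$,
the substitution $w_i\mapsto Dw_i$ shows that $\sigma_\ell$ does not depend
on $D$, and Hensel's lemma shows that it is positive. So for large $D$ there
is a solution in positive integers. Divide it by $D$.\qed

{\bf Lemma 6.} {\em There is a positive identity of length at most
$2k^2+5$.}

{\em Proof}\/: Apply (T) with $d=k-2$, so that $2h\le(k-1)(k-2)+2$, and put
$$
P(t)=\sum_{i=1}^h\bigl((a_i+t)^k+(b_i-t)^k\bigr).
$$
For odd $j$ the coefficient of $t^j$ in $P$ is
$\binom kj\bigl(\sum a_i^{k-j}-\sum b_i^{k-j}\bigr)$, which is nonzero
exactly when $j=1$. Thus $P(t)=Lt+E(t)$ with $L\ne0$ and $E$ even.

For real $\rho$ and polynomials $q_1,\ldots,q_k$ of degree at most $2$,
define $n_1,\ldots,n_k$ by the equation
\begin{equation}
\rho^kE+[q_1]+\cdots+[q_k]+\sum_{j=1}^k\binom kj n_jt^{2j}=0
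\quad\mbox{in }V.
\label{eq:nj}
\end{equation}
The $n_j$ are polynomials, with rational coefficients, in $\rho$ and the
$3k$ coefficients of the $q_i$. Take $s$ and $S$ as in Lemma~5.
We consider two choices of these $3k+1$ parameters.

First, by Lemma~4 there are real admissible $q_i$ with
$$
[q_1]+\cdots+[q_k]=-\sum_{i=1}^s(1+it^2)^k\quad\mbox{in }V.
$$
For these $q_i$ and $\rho=0$, the system (\ref{eq:HK}) has the nonsingular
positive solution $w_i=i$. By the inverse function theorem it still has a
nonsingular positive solution for all parameters close to these in
$\R^{3k+1}$.

Second, take $\rho=0$ and $q_i=-(1+it^2)$ for $1\le i\le k$. As $k$ is odd,
$[q_i]=-2(1+it^2)^k$. So (\ref{eq:HK}) has the nonsingular integer solution
$$
(1,1,2,2,\ldots,k,k,0,\ldots,0).
$$
By Hensel's lemma it has a nonsingular solution in $\Z_\ell$ for all
parameters $\ell$-adically close to these.

By weak approximation we can choose rational parameters, with $\rho>0$,
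that are close to the first choice in $\R$ and close to the second in
$\Q_\ell$ for each $\ell\in S$. The $q_i$ are then admissible, and Lemma~5
gives positive rationals $w_i$ that satisfy (\ref{eq:HK}).
By (\ref{eq:nj}),
$$
\rho^kP(t)+\sum_{i=1}^k\bigl(q_i(t)^k+q_i(-t)^k\bigr)
+\sum_{i=1}^s(1+w_it^2)^k=C+\rho^kLt
$$
for some constant $C$. The left side is a sum of $k$-th powers of rational
polynomials of degree at most $2$, all positive at $t=0$. Their number is
$$
2h+2k+s\le(k-1)(k-2)+2+2k+k(k+1)+1=2k^2+5,
$$
as required.\qed

{\em Proof of Theorem 1}\/: We apply Lemma~2 with the values in Table~2.
$$
\begin{array}{c|c|c|c|c}
k & \mbox{identity} & r & J & r+J\\ \hline
3 & (\ref{eq:cubes}) & 4 & 5 & 9\\
5 & (\ref{eq:fifth}) & 26 & 11 & 37\\
\ge7 & \mbox{Lemma 6} & \le 2k^2+5 & \lceil k\log2k\rceil & <2^k
\end{array}
$$
\centerline{Table 2: the number of summands}
\vspace*{1ex}

\noindent In each row $J\ge3k/2$. The second condition in (\ref{eq:J}) holds
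because $(2/3)^5<0.132<1/6$, because $(4/5)^{11}<0.086<1/10$, and because in
the last row $(1-1/k)^J<e^{-J/k}\le1/(2k)$. In that row $r+J\le122<2^7$ for
$k=7$, and $r+J\le3k^2+5<2^k$ for $k\ge9$. So by (\ref{eq:g}) we have
$r+J\le g(k)$ in every case.

For each $k$ the identity is a fixed finite object, which is built into the
algorithm. Lemma~2 then handles all $N$ beyond a bound that depends only on
$k$. The finitely many smaller $N$ are sums of $g(k)$ nonnegative $k$-th
powers by the definition of $g(k)$, and an exhaustive search represents them
in bounded time.\qed

{\em Remark}\/: For $k=3$ and $k=5$ the proof uses only Lemmas 1 and~2 and
the explicit identities (\ref{eq:cubes}) and (\ref{eq:fifth}). In particular,
nine cubes are found for every large $N$ without any appeal to sums of
squares or to the circle method.

\end{document}
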